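\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{center}
{\Large\bf On the vanishing of $L$-functions of sutured manifolds and a conjecture of Agol and Dunfield}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip

{\bf Abstract.} We attach to a sutured manifold an $L$-function, the order of its twisted homology with coefficients in the universal representation, and consider two problems of Agol and Dunfield. First, we disprove their conjecture that every taut sutured manifold is a homology product for some ${\rm SL}_2(\mathbb C)$-representation. Our counterexamples are not homology products for any representation of degree at most $3$ over any field. Second, we show that the Thurston norm of every graph manifold is detected by a representation whose degree is independent of the manifold.

\bigskip

\begin{center}{\bf Introduction}\end{center}

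Twisted Alexander invariants give lower bounds for the Thurston norm of a $3$-manifold ([FK1]). By work of Friedl--Vidussi [FV] and Friedl--Nagel [FN], these bounds are sharp for a suitable representation when the manifold is irreducible with empty or toroidal boundary. Friedl and Kim [FK2] proved the sutured counterpart: a taut sutured manifold $(M,R_+,R_-,\gamma)$ is a {\em homology product} for some representation $V$ of $\pi_1(M)$, that is, both maps $H_*(R_\pm;V)\to H_*(M;V)$ are isomorphisms. These representations come from finite covers, and the proofs give no uniform bound on their degree.

The computations of Dunfield, Friedl and Jackson [DFJ] for hyperbolic knots suggested that degree $2$ might suffice. Agol and Dunfield then proposed the following conjecture and question ([AD; Conjecture 1.4 and Subsection 1.2]).

\smallskip
(1) Every taut sutured manifold $M$ is a homology product for some representation $\pi_1(M)\to{\rm SL}_2(\mathbb C)$.

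(2) Is the Thurston norm detected by representations of uniformly bounded degree?
\smallskip

\noindent They proved (1) for books of $I$-bundles and for a class of genus two handlebodies, and they showed that an individual discrete faithful representation may fail. Nichols [N] showed that solvable representations of bounded complexity do not suffice for sutured handlebodies.

A counterexample to (1) requires control of all representations at once. The problem can be restated in the language of Kitayama, Morishita, Tange and Terashima [KMTT]. They take twisted homology over a universal coefficient ring, call its order an $L$-function, and test the torsion property by specialization. For sutured manifolds the same construction gives a regular function $L_n(M)$ on the scheme of representations of degree $n$, and (1) predicts that $L_2(M)$ is non-zero at some ${\rm SL}_2(\mathbb C)$-point. In our examples $L_n(M)$ vanishes wherever one of two Seifert fibers has eigenvalue $1$. We arrange that these two closed subsets cover the whole scheme for $n\le3$.

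Our answer to (1) is therefore negative. For every $g\ge1$ there is a taut sutured manifold, with one suture and with $R_\pm$ of genus $g$, which is not a homology product for any representation of degree at most $3$ over any field (Theorem 3.1.2). Degree $4$ does suffice for these manifolds (Example 5.1). We also obtain knots of every positive genus, in closed $3$-manifolds, whose twisted Alexander invariants vanish for all representations of degree at most $3$ (Corollary 3.2.1). Our answer to (2) is affirmative for graph manifolds: degree $1152$ always suffices, while degrees at most $3$ do not (Theorem 4.2.1).

The counterexamples contain essential tori and do not embed in $S^3$. We do not decide (1) for atoroidal manifolds or for Seifert surface complements in $S^3$, nor (2) in general. In characteristic $2$, however, the analogue of (1) fails already for Whitehead doubles in $S^3$ (Example 5.2).

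The idea of restricting representations of a graph manifold through the centrality of its fibers goes back to Motegi [Mt]. The computation of the Thurston norm from a representation that is acyclic on all fibers follows [FN]. What is new in Section 4 is the uniform bound, for which we use a theorem of Crawley-Boevey [CB].

The paper is arranged as follows. Section 1 defines the $L$-function. Section 2 constructs a graph manifold with no acyclic representation of degree at most $3$. Section 3 treats (1), Section 4 treats (2), and Section 5 gives examples.

\medskip
\noindent{\bf Notation.} Three-manifolds are compact, connected and orientable. A representation $\rho:\pi_1(Y)\to{\rm GL}(V)$ has finite positive degree $\dim V$. We regard it as a local system and restrict it to subspaces without changing notation. An eigenvalue of a loop is an eigenvalue of its monodromy. We call $Y$ {\em acyclic} if $H_*(Y;V)=0$. We write $[x,y]=xyx^{-1}y^{-1}$.

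\bigskip

\begin{center}{\bf 1. $L$-functions of sutured manifolds}\end{center}

This section collects the facts on twisted homology that we need and expresses problem (1) in terms of the universal representation.

\medskip
\noindent 1.1. {\em Sutured manifolds and the Thurston norm.} We use the definitions of [AD; Section 2]. A {\em sutured manifold} is a $3$-manifold $M$ whose boundary is divided into subsurfaces $R_+$ and $R_-$ along their common boundary $\gamma$. For a surface $S$, let $\chi_-(S)$ be the sum of $\max(-\chi,0)$ over its components. The sutured manifold is {\em taut} if $M$ is irreducible and the surfaces $R_\pm$ are incompressible and minimize $\chi_-$ in their class in $H_2(M,N(\gamma);\mathbb Z)$.

Let $Y$ be an irreducible $3$-manifold whose boundary is empty or consists of incompressible tori, and let $x(\phi)$ be the Thurston norm of $\phi\in H^1(Y;\mathbb Z)$. For $\rho:\pi_1(Y)\to{\rm GL}_n(k)$, the {\em twisted Alexander invariant} $\tau(Y,\phi,\rho)\in k(t)$ is the Reidemeister torsion of the representation $\rho\otimes t^\phi$ over $k(t)$. It is defined to be $0$ when $Y$ is not acyclic for this representation. The degree of a quotient of Laurent polynomials is the difference of their spans. By [FK1], a non-zero invariant satisfies
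$$\deg\tau(Y,\phi,\rho)\le n\,x(\phi),$$
and for a fibered class the invariant is non-zero and equality holds. We say that $\rho$ {\em detects the Thurston norm} if $\tau(Y,\phi,\rho)\neq0$ and equality holds for every $\phi$ with $x(\phi)>0$.

We call $Y$ a {\em graph manifold} if it can be cut along disjoint incompressible tori into Seifert fibered pieces $Y_v$. Suppose that the pieces have non-empty boundary. Let $f_v$ be a regular fiber of $Y_v$ and let $\chi_v\le0$ be the orbifold Euler characteristic of its base. Then ([EN], [FN])
$$x(\phi)=\sum_v|\chi_v|\,|\phi(f_v)|.\leqno{(1.1.1)}$$

\noindent{\bf Lemma 1.1.2.} {\em Let $Y$ be a $3$-manifold with non-empty boundary and let $Z$ be a $3$-dimensional submanifold of its interior such that $Y\setminus Z$ is connected. Then $H_2(Z;V)\to H_2(Y;V)$ is injective for every local system $V$ on $Y$.}

\medskip
\noindent{\em Proof.} The closure $C$ of $Y\setminus Z$ is connected and $\partial C=\partial Z\sqcup\partial Y$. Excision and Poincar\'e duality give
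$$H_3(Y,Z;V)\simeq H_3(C,\partial Z;V)\simeq H^0(C,\partial Y;V)=0.\quad\Box$$

\medskip
\noindent 1.2. {\em The universal representation and the $L$-function.} For a group $G$, the functor $A\mapsto{\rm Hom}(G,{\rm GL}_n(A))$ on commutative rings is represented by a ring ${\cal A}_n(G)$ and a universal representation
$$\sigma:G\longrightarrow{\rm GL}_n({\cal A}_n(G))$$
(cf. [KMTT; 2.1] for ${\rm SL}_2$). Thus each $\rho:G\to{\rm GL}_n(A)$ equals $\psi_\rho\circ\sigma$ for a unique homomorphism $\psi_\rho:{\cal A}_n(G)\to A$.

Let $M$ be a sutured manifold with $R_\pm\neq\emptyset$ and $\chi(R_+)=\chi(R_-)$, and put $G=\pi_1(M)$. Then $M$ is built from $R_-\times[0,1]$ with $1$-handles and $2$-handles only. There are equally many of each, say $r$, because $\chi(M)=\chi(R_-)$. So the chain complex of $(M,R_-)$ with coefficients in $\sigma$ is a single square matrix
$$\partial_2:{\cal A}_n(G)^{nr}\longrightarrow{\cal A}_n(G)^{nr}.$$
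By analogy with [KMTT; (3.2.6)], we call
$$L_n(M):=\det\partial_2\in{\cal A}_n(G)$$
the {\em $L$-function} of $M$ in degree $n$. It generates the initial Fitting ideal of $H_1(M,R_-;\sigma)$, so its zero locus is independent of the handle decomposition.

\medskip
\noindent{\bf Proposition 1.2.1.} {\em The element $L_n(M)$ is nilpotent if and only if $H_2(M,R_-;V)\neq0$ for every representation $V$ of degree $n$ over every field. In that case $M$ is not a homology product for any such $V$.}

\medskip
\noindent{\em Proof.} For a representation $\rho$ over a field, $H_2(M,R_-;V)$ is the kernel of $\psi_\rho(\partial_2)$. It is non-zero exactly when $\psi_\rho(L_n(M))=0$. An element of a commutative ring is nilpotent exactly when every homomorphism to a field kills it. Finally, a homology product has $H_*(M,R_-;V)=0$. $\;\Box$

\bigskip

\begin{center}{\bf 2. A graph manifold without small acyclic representations}\end{center}

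After two elementary lemmas, we construct a graph manifold $X$ and show that its second twisted homology never vanishes in degree at most $3$.

\medskip
\noindent 2.1. {\em Products with a circle.} Let $B$ be a finite connected complex, let $V$ be a local system on $B\times S^1$ over a field, and let $f$ be the circle factor.

\medskip
\noindent{\bf Lemma 2.1.1.} (1) {\em If $1$ is not an eigenvalue of $f$, then $B\times S^1$ is acyclic.}

\noindent(2) {\em If $B$ is a surface with non-empty boundary, $\chi(B)<0$, and $1$ is an eigenvalue of $f$, then $H_2(B\times S^1;V)\neq0$.}

\medskip
\noindent{\em Proof.} The chain complex of $B\times S^1$ is the mapping cone of $f-1$ acting on $C_*(B;V)$. This proves (1).

For (2), replace $B$ by a wedge of $r\ge2$ circles. Since $f$ is central, $U:=\ker(f-1)\ne0$ is invariant under $\pi_1(B)$. The second homology of the cone consists of the chains in $C_1(B;V)=V^r$ killed by both $f-1$ and the boundary map. It is therefore the kernel of a linear map $U^r\to U$, which is non-zero. $\;\Box$

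\medskip
\noindent{\bf Lemma 2.1.2.} {\em Let $k$ be algebraically closed, $n\le3$, and $x,y,a\in{\rm GL}_n(k)$. If $a$ commutes with $x$ and $y$, and $1$ is not an eigenvalue of $[x,y]$, then $a$ is scalar.}

\medskip
\noindent{\em Proof.} Suppose that $x$ and $y$ preserve a subspace $0\neq U\neq k^n$. Since $n\le3$, one of $U$ and $k^n/U$ is a line. The commutator acts trivially on this line, contrary to the assumption. So $x$ and $y$ act irreducibly, and Schur's lemma applies. $\;\Box$

\medskip
\noindent 2.2. {\em The construction.} Let $F$ be a torus with an open disk removed, and let $A_1,\dots,A_4$ be copies of $F\times S^1$. Write
$$\pi_1(A_i)=\langle x_i,y_i\rangle\times\langle a_i\rangle,$$
so that $[x_i,y_i]$ and $a_i$ form a basis of $\pi_1(\partial A_i)$.

Let $P$ be a pair of pants, and let $B_1,\dots,B_4$ be copies of $P\times S^1$. Write $\pi_1(P\times S^1)=\langle u,v\rangle\times\langle f\rangle$, so that the first, second and third boundary tori have bases $(u,f)$, $(v,f)$ and $(uv,f)$. Each gluing below is specified by matching bases. In Step $j$, the letters $u,v,f$ refer to $B_j$.

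\smallskip
\noindent{\em Step 1.} Glue $A_1$ and $A_2$ to the first two tori of $B_1$ by
$$(u,f)=(a_1,[x_1,y_1]),\qquad(v,f)=(a_2,[x_2,y_2]).$$
Call the result $N_1$. Put $b:=[x_1,y_1]$ and $c:=a_1a_2$. Then $\partial N_1$ has basis $(c,b)$.

\smallskip
\noindent{\em Step 2.} Glue $N_1$ and $A_3$ to the first two tori of $B_2$ by
$$(u,f)=(b,c),\qquad(v,f)=(a_3,[x_3,y_3]).$$
Call the result $N_2$. Put $d:=ba_3$. Then $\partial N_2$ has basis $(d,c)$.

\smallskip
\noindent{\em Step 3.} Glue $N_2$ to the first torus of $B_3$ by $(u,f)=(c,d)$. Fill the second torus with a solid torus whose meridian is $v^6f^{-1}$. Call the result $N_3$. The element $e:=v$ represents the core of the solid torus, and $e^6=d$. The torus $\partial N_3$ has basis $(ce,d)$, and hence also the basis $(ce,z)$, where
$$z:=(ce)^6d^{-1}.$$

\noindent{\em Step 4.} Glue $N_3$ and $A_4$ to the first two tori of $B_4$ by
$$(u,f)=(ce,z),\qquad(v,f)=([x_4,y_4],a_4).$$
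Call the result $X$. Its boundary is a torus, on which $z$ is a slope.

\smallskip
The pieces are glued along a tree, so $X$ is orientable. Count $B_3$ together with its solid torus as one piece. Then each piece is Seifert fibered over an orbifold with boundary and with negative Euler characteristic, so it is irreducible with incompressible boundary. Hence $X$ is an irreducible graph manifold with incompressible boundary.

By van Kampen's theorem, $\pi_1(X)$ is generated by $e$ and $x_i,y_i,a_i$ $(1\le i\le4)$, with relations
$$\begin{array}{c}
[x_i,a_i]=[y_i,a_i]=1\quad(1\le i\le4),\\[2pt]
[x_1,y_1]=[x_2,y_2],\qquad a_1a_2=[x_3,y_3],\\[2pt]
[x_1,y_1]\,a_3=e^6,\qquad a_4=(a_1a_2e)^6e^{-6}.
\end{array}\leqno{(2.2.1)}$$
The commutation relations of the $B_j$ follow from these.

\medskip
\noindent 2.3. {\em Non-vanishing of homology.} We first show that two closed subsets cover the representation scheme.

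\medskip
\noindent{\bf Proposition 2.3.1.} {\em In every representation of $\pi_1(X)$ of degree $n\le3$ over a field, at least one of $b$ and $z$ has eigenvalue $1$. Equivalently, $\det(\sigma(b)-I)\det(\sigma(z)-I)$ is nilpotent in ${\cal A}_n(\pi_1(X))$.}

\medskip
\noindent{\em Proof.} We may assume that the field is algebraically closed. Suppose that $1$ is not an eigenvalue of $\rho(b)$. Since $b=[x_1,y_1]=[x_2,y_2]$, Lemma 2.1.2 shows that $\rho(a_1)$ and $\rho(a_2)$ are scalar. So $\rho(c)=\zeta I$ for some $\zeta$.

Since $c=[x_3,y_3]$ is a commutator, $\zeta^n=\det\rho(c)=1$. As $n$ divides $6$, we get
$$\rho(z)=(\zeta\rho(e))^6\rho(e)^{-6}=\zeta^6I=I.\quad\Box$$

\noindent{\bf Theorem 2.3.2.} {\em For every representation $V$ of $\pi_1(X)$ of degree at most $3$ over any field, $H_2(X;V)\neq0$.}

\medskip
\noindent{\em Proof.} Suppose that $H_2(X;V)=0$. Each of $A_1,A_2,A_4,N_1$ lies in the interior of $X$ and has connected complement. By Lemma 1.1.2, each has vanishing second homology.

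By Lemma 2.1.1 (2), none of $a_1$, $a_2$ and $a_4=z$ has eigenvalue $1$. By Lemma 2.1.1 (1), the manifolds $A_1,A_2$ and their boundary tori are acyclic. The Mayer--Vietoris sequence for $N_1=B_1\cup A_1\cup A_2$ then gives
$$H_2(B_1;V)\simeq H_2(N_1;V)=0.$$
The fiber of $B_1$ is $b$, so Lemma 2.1.1 (2) shows that $b$ does not have eigenvalue $1$ either. This contradicts Proposition 2.3.1. $\;\Box$

\bigskip

\begin{center}{\bf 3. Counterexamples to the conjecture of Agol and Dunfield}\end{center}

We now place $X$ inside sutured manifolds and knot exteriors. The main result is Theorem 3.1.2.

\medskip
\noindent 3.1. {\em Taut sutured manifolds with nilpotent $L$-function.} Let $N$ be an irreducible $3$-manifold whose boundary is an incompressible torus, and let $s$ be a slope on $\partial N$. For $g\ge1$, present the surface $\Sigma_g$ of genus $g$ with one boundary component as an annulus $S$ with $2g-1$ bands attached.

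Identify $\partial N$ with $\partial(S\times[-1,1])$ so that $s$ is parallel to the core of $S_\pm:=S\times\{\pm1\}$. Let $M_g(N,s)$ be obtained from $\Sigma_g\times[-1,1]$ by replacing the solid torus $S\times[-1,1]$ with $N$. It is a sutured manifold with the single suture $\partial\Sigma_g\times\{0\}$ and with $R_\pm\cong\Sigma_g$.

\medskip
\noindent{\bf Lemma 3.1.1.} {\em The sutured manifold $M=M_g(N,s)$ is taut, and for every local system $V$ on $M$ we have}
$$H_*(M,R_\pm;V)\simeq H_*(N,S_\pm;V).$$

\noindent{\em Proof.} The manifold $M$ is $N$ with $2g-1$ handles of the form $(\mbox{band})\times[-1,1]$ attached. Their cocores are product disks, that is, disks meeting the suture twice. Decomposing along them gives $N$ with two sutures of slope $s$. This is taut, since $N$ is irreducible and the two annuli are incompressible with $\chi_-=0$. A sutured manifold is taut if and only if its decomposition along a product disk is taut ([G; Lemma 3.12]). Hence $M$ is taut.

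Collapsing the handles vertically retracts $M$ onto $N\cup(\Sigma_g\times\{\pm1\})$, for either choice of sign. The isomorphism follows by excision. $\;\Box$

\medskip
\noindent{\bf Theorem 3.1.2.} {\em For every $g\ge1$, the sutured manifold $M=M_g(X,z)$ is taut, and $L_1(M)$, $L_2(M)$ and $L_3(M)$ are nilpotent. Thus $M$ is not a homology product for any representation of degree at most $3$ over any field. In particular, Conjecture 1.4 of {\rm[AD]} is false.}

\medskip
\noindent{\em Proof.} Tautness is given by Lemma 3.1.1. Let $V$ be a representation of $\pi_1(M)$ of degree at most $3$ over a field. Since $S_-$ is an annulus, we have an exact sequence
$$0=H_2(S_-;V)\longrightarrow H_2(X;V)\longrightarrow H_2(X,S_-;V)\simeq H_2(M,R_-;V).$$
By Theorem 2.3.2, the last group is non-zero. Now apply Proposition 1.2.1. $\;\Box$

\medskip
\noindent{\bf Remark 3.1.3.} By Lemma 1.1.2, the same argument applies to any taut sutured manifold which contains $X$ in its interior, provided that $R_-$ is non-empty and has no closed component.

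\medskip
\noindent 3.2. {\em Twisted knot modules.} Let $s$ be a non-separating simple closed curve in $\Sigma_g$. Remove a neighborhood of $s\times\{1\}$ from $\Sigma_g\times S^1$, and glue in $X$ so that $z$ matches a parallel copy of $s$ in $\Sigma_g\times\{1\}$. Call the result $E_g$.

It is a graph manifold, being the union along incompressible tori of $(\Sigma_g\setminus N(s))\times S^1$, a copy of $P\times S^1$ with fiber $s$, and $X$. Fill $\partial E_g$ along the slope $\mu=\{*\}\times S^1$, and let $K_g$ be the core of the filling. This knot has exterior $E_g$, meridian $\mu$, and Seifert surface $\Sigma_g\times\{-1\}$.

\medskip
\noindent{\bf Corollary 3.2.1.} {\em The knot $K_g$ has genus $g$, and the following hold.}

\noindent(1) {\em $\tau(E_g,\phi,\rho)=0$ for every $\phi$ and every representation $\rho$ of degree at most $3$ over a field.}

\noindent(2) {\em Let $R$ be a Noetherian local ring, and let $\boldsymbol\rho:\pi_1(E_g)\to{\rm SL}_2(R)$ have irreducible residual representation. Then the support of $H_1(E_g;\boldsymbol\rho)$ is all of ${\rm Spec}(R)$.}

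\medskip
\noindent{\em Proof.} The class $\phi$ dual to any Seifert surface has $|\phi(\mu)|=1$. The first piece of $E_g$ has fiber $\mu$ and contributes $2g-1$ to (1.1.1). So the genus is at least $g$, and hence equal to $g$.

By Lemma 1.1.2 and Theorem 2.3.2, $H_2(E_g;V)\neq0$ for all $V$ of degree at most $3$ over a field. Applying this to $\rho\otimes t^\phi$ proves (1). Since $\chi(E_g)=0$ and $H_3(E_g;V)=0$, we also have $H_1(E_g;V)\neq0$.

In (2), irreducibility and Nakayama's lemma give $H_0(E_g;\boldsymbol\rho)=0$. So the boundary map $\partial_1$ is split surjective and $H_1$ commutes with base change. For each prime $\mathfrak p$ of $R$, with residue field $k(\mathfrak p)$, we obtain
$$H_1(E_g;\boldsymbol\rho)\otimes_Rk(\mathfrak p)\simeq H_1(E_g;\boldsymbol\rho\otimes_Rk(\mathfrak p))\neq0.\quad\Box$$

In particular, (2) applies to the universal deformations of [KMTT]. Whenever the deformation ring is a domain, the twisted knot module of $K_g$ has positive rank, whichever residual representation is chosen.

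\bigskip

\begin{center}{\bf 4. A uniform bound for graph manifolds}\end{center}

This section shows that graph manifolds cannot give such counterexamples in arbitrarily large degree. We prescribe a representation on each torus and extend it over the Seifert pieces.

\medskip
\noindent 4.1. {\em Representations which are acyclic on all fibers.} We need the following special case of a theorem of Crawley-Boevey.

\medskip
\noindent{\bf Lemma 4.1.1.} {\em Let $C_1,\dots,C_l$ be semisimple conjugacy classes in ${\rm GL}_m(\mathbb C)$ whose determinants have product $1$. Let $m_i$ be the largest multiplicity of an eigenvalue of $C_i$. If $\sum_im_i\le(l-2)m$, then there are $Q_i\in C_i$ with $Q_1\cdots Q_l=I$.}

\medskip
\noindent{\em Proof.} List the eigenvalue multiplicities of $C_i$ as $n_{i1}\ge n_{i2}\ge\cdots$. Consider the star-shaped graph with $l$ legs, and the dimension vector $\alpha$ with value $m$ at the center and $m-n_{i1}-\cdots-n_{ij}$ at the $j$-th vertex of the $i$-th leg. By [CB; Theorem 1.3], if $\alpha$ is a positive root and the determinants have product $1$, then there is a solution in the closures of the $C_i$. Semisimple classes are closed, so it remains to check that $\alpha$ is a root.

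The Cartan pairing of $\alpha$ with the central simple root is $2m-\sum_i(m-m_i)\le0$. Its pairing with the simple root at $(i,j)$ is $n_{i,j+1}-n_{ij}\le0$. Its support is connected. So $\alpha$ lies in the fundamental region and is a positive root. $\;\Box$

\medskip
\noindent{\bf Proposition 4.1.2.} {\em Suppose that $Y$ is cut along tori into Seifert fibered pieces, each with non-empty boundary and with orientable base orbifold of negative Euler characteristic. Then there is $\rho:\pi_1(Y)\to{\rm GL}_{576}(\mathbb C)$ for which no regular fiber has eigenvalue $1$.}

\medskip
\noindent{\em Proof.} Let $\Omega$ be the set of the eight ninth roots of unity other than $1$. For each cutting or boundary torus $T$, choose linearly independent $h,h'\in\pi_1(T)$ such that the fiber of each adjacent piece is $h^{\pm1}$ or $h'^{\pm1}$.

For $(\omega,\omega')\in\Omega^2$, choose a character $\theta:\pi_1(T)\to\mathbb C^\times$ with $\theta(h)=\omega$ and $\theta(h')=\omega'$. Take eight copies of $\theta$ and one copy of $\theta^{-8}$. These nine characters have the same values on $h$ and $h'$, and their product is trivial. Let $V_T$ be the sum of all these characters over $\Omega^2$. Its degree is $9\cdot64=576$.

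Let $f$ be the fiber of a piece adjacent to $T$, and complete it to a basis $(q,f)$ of $\pi_1(T)$. A character is determined by its values on $q$ and $f$, and occurs at most nine times in $V_T$. Therefore:

\smallskip
\noindent$(*)$ For each $\omega\in\Omega$, the $\omega$-eigenspace of $f$ in $V_T$ has dimension $72$. On it, $q$ is semisimple, has determinant $1$, and has all eigenvalue multiplicities at most $9$.
\smallskip

It suffices to find, on each piece, a local system whose restriction to each boundary torus $T$ is isomorphic to $V_T$. These local systems then glue to one on $Y$. The group of a piece has generators $f$, $x_j,y_j$ $(1\le j\le p)$ and $q_1,\dots,q_l$, where $p$ is the genus of the base. The relations say that $f$ is central and that
$$\prod_j[x_j,y_j]\prod_iq_i=1,\qquad q_i^{\alpha_i}=f^{\beta_i}\quad(i\in{\cal E}).$$
Here ${\cal E}$ indexes the exceptional fibers, and $\alpha_i\ge2$. The other indices, of which there is at least one, correspond to boundary tori with bases $(q_i,f)$.

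Fix $\omega\in\Omega$. We construct a representation of degree $72$ with $f\mapsto\omega I$. For $i\notin{\cal E}$, let $C_i$ be the conjugacy class of $q_i$ given by $(*)$, so that $m_i\le9$.

For $i\in{\cal E}$, distribute $71$ diagonal entries as evenly as possible among the $\alpha_i$-th roots of $\omega^{\beta_i}$. Choose the last entry to make the determinant $1$. It is also such a root, because $\omega^{72}=1$. Let $C_i$ be the class of this diagonal matrix. Then $m_i\le\lceil71/\alpha_i\rceil+1$, which is $37$ for $\alpha_i=2$ and at most $25$ for $\alpha_i\ge3$.

If $p>0$, choose $q_i\in C_i$ arbitrarily. The remaining relation can be solved, since every element of ${\rm SL}_{72}(\mathbb C)$ is a commutator ([S]).

If $p=0$, negativity of the Euler characteristic gives $l\ge3$. For $l=3$ it also shows that at most one $\alpha_i$ equals $2$, so
$$\textstyle\sum_im_i\le37+25+9<72.$$
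For $l\ge4$ we have $\sum_im_i\le9+37(l-1)\le72(l-2)$. In both cases Lemma 4.1.1 applies.

The direct sum over $\omega\in\Omega$ is the required local system on the piece. $\;\Box$

\medskip
\noindent 4.2. {\em Detection of the Thurston norm.}

\medskip
\noindent{\bf Theorem 4.2.1.} {\em The Thurston norm of every graph manifold is detected by a complex representation of degree $1152$. The Thurston norm of the graph manifold $E_g$ is not detected by any representation of degree at most $3$ over any field.}

\medskip
\noindent{\em Proof.} The second assertion follows from Corollary 3.2.1.

For the first, suppose initially that $Y$ is as in Proposition 4.1.2, and take the representation $\rho$ given there. Fix $\phi$ and put $\rho_t=\rho\otimes t^\phi$. A piece with fiber $f$ is the union of a product $B\times S^1$ and solid tori with cores $e_i$, where $e_i^{\alpha_i}=f$. None of $\rho_t(f)$ and $\rho_t(e_i)$ has eigenvalue $1$. By Lemma 2.1.1 (1), all these subspaces and their boundary tori are acyclic.

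Torsion is multiplicative, and an acyclic torus has trivial torsion ([T]). So, up to a monomial, the torsion of the piece is
$$\det(I-\rho_t(f))^{-\chi(B)}\prod_i\det(I-\rho_t(e_i))^{-1}.$$
Its degree is $576\,|\phi(f)|\,(-\chi(B)-\sum_i1/\alpha_i)$. Summing over the pieces and using (1.1.1), we obtain $\tau(Y,\phi,\rho)\ne0$ and
$$\deg\tau(Y,\phi,\rho)=576\,x(\phi).$$
Thus $\rho$ and $\rho\oplus\rho$ detect the Thurston norm.

Now let $Y$ be any graph manifold. If $Y$ is Seifert fibered, every class of positive norm is fibered, and any representation works. We may therefore assume that all pieces have non-empty boundary. If all $\chi_v$ vanish, the norm is zero and there is nothing to prove.

Otherwise, note that a piece with $\chi_v=0$ is $T^2\times[0,1]$ or the twisted $I$-bundle over the Klein bottle. Absorb the former into neighboring pieces as collars, and fiber the latter over the M\"obius band. If all bases are now orientable, we are in the case already treated.

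If not, take the base orientation double cover of each piece with non-orientable base, and two copies of every other piece. Each boundary torus has two homeomorphic lifts, so these covers glue to a connected double cover $Y'\to Y$. After absorbing the new pieces $T^2\times[0,1]$, we may apply Proposition 4.1.2 to $Y'$ and obtain a representation $\rho'$.

Let $\rho$ be the representation of $\pi_1(Y)$ induced from $\rho'$, of degree $1152$. Let $\phi'$ be the pullback of $\phi$. The twisted chain complexes of $(Y,\phi,\rho)$ and $(Y',\phi',\rho')$ agree, and $x(\phi')=2x(\phi)$ by [G; Corollary 6.13]. Hence $\tau(Y,\phi,\rho)$ is non-zero of degree $576\,x(\phi')=1152\,x(\phi)$. $\;\Box$

\medskip
We have not tried to optimize the constant $1152$.

\bigskip

\begin{center}{\bf 5. Examples}\end{center}

The first example determines the least degree needed for our counterexamples. The second concerns knots in $S^3$.

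\medskip
\noindent{\bf Example 5.1.} {\em The sutured manifold $M_g(X,z)$ is a homology product for a complex representation of degree $4$.}

Put
$$\kappa=\begin{pmatrix}\sqrt{-1}&0\\0&-\sqrt{-1}\end{pmatrix},\quad
w=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad
\delta=\begin{pmatrix}2&0\\0&1/2\end{pmatrix},$$
so that $[\kappa,w]=-I$ and $[\delta,w]=\delta^2$. On $V=\mathbb C^2\otimes\mathbb C^2$, set $e\mapsto2I$ and
$$\begin{array}{lll}
x_1,x_2\mapsto\kappa\otimes I,&y_1,y_2\mapsto w\otimes I,&a_1,a_2\mapsto I\otimes\delta,\\
x_3\mapsto I\otimes\delta,&y_3\mapsto I\otimes w,&a_3\mapsto-64I,\\
x_4\mapsto I,&y_4\mapsto I,&a_4\mapsto I\otimes\delta^{12}.
\end{array}$$
These matrices satisfy (2.2.1). The elements $b,c,d,z$ act as $-I$, $I\otimes\delta^2$, $64I$ and $I\otimes\delta^{12}$.

So none of $a_1,\dots,a_4,b,c,d,e$ has eigenvalue $1$. By Lemma 2.1.1 (1), the $A_i$, the $B_j$, the solid torus and all gluing tori are acyclic. Hence $X$ is acyclic, and so are the annuli $S_\pm$. Extend $V$ arbitrarily over the $1$-handles of $M=M_g(X,z)$. Lemma 3.1.1 gives $H_*(M,R_\pm;V)=0$. Together with Theorem 3.1.2, this shows that the least degree for $M$ is exactly $4$.

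\medskip
\noindent{\bf Example 5.2.} Let $J\subset S^3$ be a non-trivial knot, with exterior $E_J$, group $G_J$ and longitude $\lambda$. Its untwisted Whitehead double bounds a genus one surface, obtained by plumbing a Hopf band to an untwisted annulus with core $J$. The complementary sutured manifold is $M=M_1(E_J,\lambda)$, which is taut. We claim:

\smallskip
{\em If $k$ has characteristic $2$, then $M$ is not a homology product for any $\rho:\pi_1(M)\to{\rm SL}_2(k)$.}
\smallskip

We may take $k$ algebraically closed. Put $V=k^2$ and suppose that $M$ is a homology product. By Lemma 3.1.1, $H_*(S_-;V)\to H_*(E_J;V)$ is an isomorphism.

Suppose first that $\lambda$ has eigenvalue $1$. Then $H_0(E_J;V)\neq0$, so $V$ has a trivial quotient as a $G_J$-module. Since the determinant is $1$, the group $\rho(G_J)$ is unipotent and hence abelian. Thus $\rho(\lambda)=I$. It follows that $H_0(E_J;V)\simeq H_0(S_-;V)=V$, so $\rho$ is trivial on $G_J$. But then $H_1(S_-;V)=V$ maps to zero, as $\lambda$ is null-homologous. This is a contradiction.

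Suppose next that $\lambda$ does not have eigenvalue $1$. Then $E_J$ is acyclic, and self-duality of $V$ gives $H^1(G_J;V)=0$. We use the classical description of the adjoint representation in characteristic $2$. The map
$$\begin{pmatrix}p\\q\end{pmatrix}\longmapsto\begin{pmatrix}pq&p^2\\q^2&pq\end{pmatrix}\bmod kI$$
is an equivariant isomorphism of additive groups $V\to{\rm sl}_2(k)/kI$. Hence $H^1(G_J;{\rm sl}_2(k)/kI)=0$. The exact sequence
$$0\longrightarrow{\rm sl}_2(k)/kI\longrightarrow{\rm M}_2(k)/kI\stackrel{\rm tr}{\longrightarrow}k\longrightarrow0$$
now gives a matrix $D$ of trace $1$ with $\rho(h)D\rho(h)^{-1}\in D+kI$ for all $h\in G_J$.

The eigenvalues of $D$ are distinct, because their sum is non-zero. So $\rho(G_J)$ permutes the two eigenlines of $D$ and is metabelian. Since $\lambda$ lies in the second commutator subgroup of $G_J$, we get $\rho(\lambda)=I$. This contradiction proves the claim.

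\bigskip

\begin{flushleft}
{\bf References}

{[AD]} I. Agol, N. Dunfield, Certifying the Thurston norm via ${\rm SL}(2,\mathbb C)$-twisted homology, in: What's next? The mathematical legacy of William P. Thurston, Ann. of Math. Stud. {\bf 205}, Princeton Univ. Press, 2020. arXiv:1501.02136.

{[CB]} W. Crawley-Boevey, Indecomposable parabolic bundles and the existence of matrices in prescribed conjugacy class closures with product equal to the identity, Publ. Math. IH\'ES {\bf 100} (2004), 171--207.

{[DFJ]} N. Dunfield, S. Friedl, N. Jackson, Twisted Alexander polynomials of hyperbolic knots, Exp. Math. {\bf 21} (2012), 329--352.

{[EN]} D. Eisenbud, W. Neumann, Three-dimensional link theory and invariants of plane curve singularities, Ann. of Math. Stud. {\bf 110}, Princeton Univ. Press, 1985.

{[FK1]} S. Friedl, T. Kim, The Thurston norm, fibered manifolds and twisted Alexander polynomials, Topology {\bf 45} (2006), 929--953.

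{[FK2]} S. Friedl, T. Kim, Taut sutured manifolds and twisted homology, Math. Res. Lett. {\bf 20} (2013), 289--303.

{[FN]} S. Friedl, M. Nagel, Twisted Reidemeister torsion and the Thurston norm: graph manifolds and finite representations, Illinois J. Math. {\bf 59} (2015), 691--705.

{[FV]} S. Friedl, S. Vidussi, The Thurston norm and twisted Alexander polynomials, J. Reine Angew. Math. {\bf 707} (2015), 87--102.

{[G]} D. Gabai, Foliations and the topology of $3$-manifolds, J. Differential Geom. {\bf 18} (1983), 445--503.

{[KMTT]} T. Kitayama, M. Morishita, R. Tange, Y. Terashima, On certain $L$-functions for deformations of knot group representations, Trans. Amer. Math. Soc. {\bf 370} (2018), 3171--3195.

{[Mt]} K. Motegi, Haken manifolds and representations of their fundamental groups in ${\rm SL}(2,\mathbb C)$, Topology Appl. {\bf 29} (1988), 207--212.

{[N]} M. Nichols, Taut sutured handlebodies as twisted homology products, arXiv preprint.

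{[S]} K. Shoda, Einige S\"atze \"uber Matrizen, Japan. J. Math. {\bf 13} (1936), 361--365.

{[T]} V. Turaev, Introduction to combinatorial torsions, Birkh\"auser, Basel, 2001.
\end{flushleft}

\end{document}
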